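\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\relu}{relu}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Fourier Phase Retrieval and Lipschitz Inverse Problems\\ Under a Generative Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal in the range of a random ReLU network $G:\R^k\to\R^n$ is known to be efficiently recoverable from about $k\log n$ phaseless Gaussian measurements. Diffraction experiments record Fourier magnitudes, which that theory does not cover. We prove that, for a network of depth $d\geq2$, the magnitudes at \emph{any} fixed set of $d^{O(1)}k$ nonzero frequencies suffice for stable recovery of a given signal in polynomial time. No masks, oversampling or random frequencies are used. With one more factor of $\log n$ (more precisely, the logarithm of the largest width), the iterates converge to the exact solution for all signals simultaneously. These results follow from a general theorem: under a random generative prior, stable identifiability implies efficient recovery. If an arbitrary Lipschitz forward operator separates pairs of signals with a bounded condition number, then a single algorithm, which only evaluates the operator, inverts it from $d^{O(1)}k$ measurements. The algorithm needs no warm start, no projection oracle and no expansivity of the layers. The main step shows that stability forces a Gaussian average of the operator's Jacobian to have large Frobenius norm at every scale.
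\end{abstract}

\section{Introduction}

Let $G:\R^k\to\R^n$ be a known generative network and $\Phi:\R^n\to\R^m$ a known forward operator. We consider the problem
\[
\text{find } x_0\in\R^k \text{ given } b=\Phi(G(x_0))+\eta ,
\]
where $\eta$ is noise. Phase retrieval is the case $\Phi(y)=|Ay|$, with the modulus taken entrywise. In crystallography and coherent diffraction imaging, the rows of $A$ are rows of a discrete Fourier transform.

Hand, Leong and Voroninski \cite{HLV18} showed that if $A$ and the weights of $G$ are Gaussian, then the least squares objective has a favorable landscape once $m$ is of order $k\log n$, at fixed depth. This contrasts with sparsity priors, for which the natural convex relaxation needs a number of measurements nearly quadratic in the sparsity \cite{LV13}. They treated Gaussian matrices as a step toward Fourier measurements, which they named as the eventual objective. Similar theorems were later proved for several other inverse problems, each by a separate calculation. Two questions remained. Does the advantage survive for the deterministic measurements made by a diffraction experiment? And for which forward operators does a generative prior make recovery tractable?

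\paragraph{Our contribution.} We address both questions for the architecture of \cite{HLV18}:
\begin{equation}\label{eq:model}
h_0(x)=x,\qquad h_i(x)=\relu(W_ih_{i-1}(x)),\qquad G=h_d .
\end{equation}
Here $d\geq2$, $n_0=k$, $n_d=n$, and the matrices $W_i\in\R^{n_i\times n_{i-1}}$ are independent. Their entries are i.i.d.\ $\mathcal N(0,2/n_i)$ for $i<d$ and i.i.d.\ $\mathcal N(0,1)$ for $i=d$. Other variances only multiply $G$ by a scalar. The widths need not increase.

\begin{thm}[Informal]
Suppose that $m$ and all the widths $n_1,\dots,n_d$ are at least $d^{O(1)}k$. With high probability, $x_0$ can be recovered stably and in polynomial time from the Fourier magnitudes of $G(x_0)$ at any prescribed $m$ nonzero frequencies. The same holds for every Lipschitz operator that separates pairs of signals with a bounded condition number.
\end{thm}

The dependence on $k$ is optimal, since an open set of codes cannot be recovered stably from fewer than $k$ numbers. The general statement assumes no smoothness, no independence between measurements and no formula for $\Phi$. In particular, $\Phi$ may contain further network layers with arbitrary fixed weights, so only the first two layers of a generator have to be random, provided the separation condition holds.

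\paragraph{Prior methodologies for phase retrieval.} For Gaussian $A$, the landscape theorem of \cite{HLV18} was developed into a convergence theorem in \cite{HLV24}. The expansivity assumption on the network was weakened in \cite{DRZ20,JLPY21}, and Cocola \cite{Coc22} obtained efficient phase retrieval without it from $d^{O(1)}k\log n$ Gaussian measurements. Sharp asymptotics in the Gaussian model were studied in \cite{Aub20}.

For Fourier measurements, the guarantees in \cite{CLS15} use several random masks. Without masks, the closest result we know is due to Bendory, Dym, Edidin and Suresh \cite{BDES23}. They prove that the full power spectrum determines the output of a ReLU network up to sign when the last layer is a generic linear map of sufficient width. That is a uniqueness theorem and does not supply an efficient algorithm. For a linear Gaussian generator, rotation invariance turns Fourier measurements into Gaussian ones, as noted in \cite{KYY21}. The final ReLU in \eqref{eq:model} destroys this invariance and makes the Fourier coefficients dependent.

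\paragraph{Related work.} Bora, Jalal, Price and Dimakis \cite{BJPD17} introduced compressed sensing with generative models. Our separation condition is a pairwise, two-sided, nonlinear relative of their set-restricted eigenvalue condition, which they used to control global minimizers. Global optimization guarantees under random weights began with \cite{HV18,HHHV21}, and were extended to blind demodulation \cite{HJ19} and spiked matrices \cite{CHV20}, among other problems. The survey \cite{Sca22} lists structured measurements as an open direction. For randomly subsampled \emph{linear} Fourier measurements, Berk et al.\ \cite{Berk22} bound the error of approximate global minimizers. Convergence results for broader classes of nonlinear problems \cite{Heg18,LH22} assume access to a projection onto the range of $G$.

Several of our tools have precedents. The use of Stein's identity to linearize nonlinear observations of Gaussian vectors is familiar from single index models \cite{PV16}. Repeated linearization under a Gaussian of shrinking variance is used in filtering \cite{GSMS15}. Our estimates for the hidden layers are pointwise versions of the angle contraction analysis in \cite{HV18}, based on the kernel formula of \cite{CS09}. Trying both signs of the iterate follows \cite{HLV18}. The principal new step is Lemma~\ref{lem:rank}, which derives a usable linearization from stability alone.

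\subsection{Notation}

We write $h=h_{d-1}$, $W=W_d$, $\bar n=\max_i n_i$, and
\[
\Psi=\Phi\circ\relu,\qquad F=\Phi\circ G,\qquad\text{so that}\qquad F(x)=\Psi(Wh(x)).
\]
The norm $\|\cdot\|$ is Euclidean or spectral, $\|\cdot\|_F$ is the Frobenius norm, and $\Ball(x,r)$ is a closed ball. We set $\hat u=u/\|u\|$, with $\hat0=0$, and $\mathbf 1$ is the all-ones vector. The symbols $\xi,\xi',\xi_1$ denote standard Gaussian vectors. For a random vector, $\Var Y=\E\|Y-\E Y\|^2$. Positive universal constants $c,C$ may change from line to line, and $O(a)$ is a quantity of norm at most $Ca$. Since $d\ge2$, a factor $d^C$ absorbs constants. Running time counts arithmetic operations (including rounding), Gaussian samples and evaluations of $\Phi$.

\section{Algorithm}\label{sec:alg}

Assume that $\Phi$, and hence $\Psi$, is $1$-Lipschitz. The derivative of such a map at one point may say nothing about its values nearby. We therefore average over a distance comparable to the current error. For $s>0$ define
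\begin{equation}\label{eq:smooth}
\Psi_s(g)=\E\,\Psi(g+s\xi),\qquad\text{so that}\qquad
\nabla\Psi_s(g)=\frac1s\,\E\big[(\Psi(g+s\xi)-\Psi(g))\xi^\top\big].
\end{equation}
The average is over all $n$ preactivations of the last layer.

To see why this helps, let $x$ be the current iterate, let $\hat u=\widehat{h(x)}$, and write $h(x_0)=a\hat u+sv$ with $v\perp\hat u$ a unit vector. Then $F(x_0)=\Psi(g+s\xi)$, where $g=aW\hat u$ and $\xi=Wv$. If $x$ were deterministic, $\xi$ would be a standard Gaussian vector independent of $g$, and \eqref{eq:smooth} would give the best affine approximation of the data in terms of $\xi$. The two unknown scalars $a$ and $s$ can be found by a grid search.

To return to the latent space, let $D_i=\diag(W_ih_{i-1}(x)>0)$, let $P_i$ be the orthogonal projection onto $h_i(x)^\perp$, and put
\[
\Lambda_x=(P_{d-1}D_{d-1}W_{d-1})\cdots(P_1D_1W_1)P_0 .
\]
Finally, given a parameter $\eps\in(0,1)$, define radii and shifted lattices by
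\[
r_t=2^{2-t},\qquad \mathcal L_t=\frac{\eps r_t}{\sqrt k}\Big(\Z+\frac12\Big)^k .
\]
Rounding to $\mathcal L_t$ moves a point by at most $\eps r_t/2$, and $0\notin\mathcal L_t$.

\begin{algorithm}[ht]
\caption{Smoothed linearization with plane search}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Weights $W_i$, access to $\Phi$, data $b$, parameter $\eps$, number of rounds $T$
\STATE $x_1\gets(1,0,\dots,0)$
\FOR{$t=1,\dots,T$}
\STATE $r\gets r_t$, \ $\gamma\gets\eps r/\sqrt n$, \ $\mathcal C\gets\emptyset$
\FOR{$x\in\{x_t,-x_t\}$, \ $a\in\|h(x)\|+(\gamma\Z\cap[-3r,3r])$, \ $s\in\gamma\Z\cap(0,2r]$}
\STATE $g\gets aW\widehat{h(x)}$
\STATE Form sample averages $\tilde p\approx\Psi_s(g)$ and $\tilde J\approx\nabla\Psi_s(g)$ from \eqref{eq:smooth}
\STATE $w\gets\Lambda_x^\top W^\top\tilde J^\top(b-\tilde p)$
\STATE Take an $\eps r$-net in $\spn\{x,w\}\cap\Ball(x_t,r)$, round it to $\mathcal L_t$, and add it to $\mathcal C$
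\ENDFOR
\STATE $x_{t+1}\gets$ a minimizer of $\|F(y)-b\|$ over $y\in\mathcal C$
\ENDFOR
\RETURN $x_{T+1}$
\end{algorithmic}
\end{algorithm}

Each round examines $O(n/\eps^2)$ discs of dimension at most two, each with $O(\eps^{-2})$ net points. In line 6 we take enough fresh samples that
\begin{equation}\label{eq:mc}
\|\tilde p-\Psi_s(g)\|\le\eps r,\qquad \|\tilde J-\nabla\Psi_s(g)\|\le\eps/\sqrt n
\end{equation}
with probability at least $1-e^{-m}$. After subtracting $\Psi(g)$ and dividing by $s$, every entry being averaged is bounded by $\|\xi\|+\|\xi\|^2$. By Bernstein's inequality, $\mathrm{poly}(m,n,1/\eps)$ samples suffice. The total time is $T\cdot\mathrm{poly}(m,\bar n,d,1/\eps)$.

For Fourier magnitudes we add a final stage, which gives convergence for all signals at once. For a point $\bar x$ with activation matrices $D_i$, let $\phi\in\C^m$ be the vector of phases of $AG(\bar x)$, with the phase of $0$ taken to be $1$. Set
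\begin{equation}\label{eq:M}
M_{\bar x}=\re\big(\diag(\bar\phi)A\big)D_dW_d\cdots D_1W_1,\qquad \varrho=\bar n^{-d-3}.
\end{equation}

\begin{algorithm}[ht]
\caption{Exact recovery from Fourier magnitudes}\label{alg:exact}
\begin{algorithmic}[1]
\STATE If $b=0$, return $0$. Otherwise rescale $b$ to have norm $\sqrt m/40$.
\STATE Run Algorithm~\ref{alg:main} for $T_0=\lceil Cd\log\bar n\rceil$ rounds, and call the output $\bar x$.
\STATE Starting at $\bar x$, repeat $T$ times: replace $x$ by the projection of $x-M_{\bar x}^\dagger(F(x)-b)$ onto $\Ball(\bar x,\varrho\|\bar x\|)$, where $\dagger$ denotes the pseudoinverse.
\STATE Undo the rescaling and return $x$.
\end{algorithmic}
\end{algorithm}

\paragraph{Remark.} The iterates depend on the weights, so they cannot be treated as deterministic. Rounding deals with this. Only $(C/\eps)^k$ points of $\mathcal L_t$ lie within $3r_t$ of $x_0$, and a union bound covers all of them. We never count the linear regions of $G$, which is why no logarithm of the width appears for a fixed signal.

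\section{Main Theoretical Analysis}

We begin with phase retrieval. A \emph{partial Fourier matrix} consists of $m$ distinct rows of the unitary discrete Fourier transform on a periodic grid with $n$ points, in any dimension, with the zero frequency excluded.

More generally, let $A\in\C^{m\times n}$ have rows $a_i$. Put $\mu_i=\|a_i\|^2$ if $a_i$ is real, and $\mu_i=\|a_i\|^4-|\sum_jA_{ij}^2|^2$ otherwise. For $\mu>0$, call $A$ \emph{$\mu$-admissible} if
\[
\|A\|\le1,\qquad\|A\mathbf 1\|\le\sqrt m,\qquad\sum_i\mu_i\ge\mu m .
\]
Every partial Fourier matrix is $1$-admissible, because nontrivial characters sum to zero and the square of a nonreal character is nontrivial. Real and complex Gaussian matrices with $m\le n$ and entry variance $1/(9n)$ are $\frac1{100}$-admissible with high probability.

\begin{thm}\label{thm:pr}
Let $A$ be a fixed $\mu$-admissible matrix, let $b=|AG(x_0)|+\eta$, and put $N=\min(m,n_1,\dots,n_d)$. There are $K=C_\mu d^C$ and $\eps\geq1/K$, depending only on $\mu$ and $d$, for which the following hold.
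\begin{enumerate}
\item[(a)] Suppose $N\ge Kk$. Fix $T\ge1$ and $x_0$ with $0<\|x_0\|\le1$. With probability at least $1-Te^{-N/K}$, the output $x$ of Algorithm~\ref{alg:main} satisfies
\[
\|x-x_0\|\le2^{1-T}+K\|\eta\|/\sqrt m .
\]
\item[(b)] Suppose $A$ is a partial Fourier matrix and $N\ge Kk\log\bar n$. With probability at least $1-e^{-N/K}$ the weights have the following property. For every $x_0\in\R^k$, $\eta\in\R^m$ and $T\ge1$, the output $x$ of Algorithm~\ref{alg:exact} satisfies
\[
\|x-x_0\|\le2^{-T}\|x_0\|+K\|\eta\|/\sqrt m
\]
with probability at least $1-e^{-N/K}$ over the algorithm's own samples.
\end{enumerate}
\end{thm}

Unless we say otherwise, the noise may depend arbitrarily on the weights and on $x_0$. Part (a) uses only one property of the operator.

\paragraph{Pairwise Stability Condition.} Let $\kappa\in(0,1]$, $\delta\ge0$ and $\tau\ge1$. A $1$-Lipschitz map $\Phi:\R^n\to\R^m$ satisfies the \emph{Pairwise Stability Condition} (PSC) with parameters $(\kappa,\delta,\tau)$ if, for each fixed pair $u,u'\in\R^{n_{d-1}}$ with $\|u\|,\|u'\|\le20$ and $\ip u{u'}\ge0$,
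\begin{equation}\label{eq:psc}
\kappa\big(\|u-u'\|-\delta\big)\le\frac{\|\Psi(Wu)-\Psi(Wu')\|}{\sqrt m}\le\kappa^{-1}\big(\|u-u'\|+\delta\big)
\end{equation}
with probability at least $1-e^{-\tau}$ over $W$.

The PSC is a deterministic property of $\Phi$. It concerns one pair of signals at a time and says nothing about derivatives or optimization. A lower bound of this kind is needed by any stable estimator, efficient or not. Indeed, if the error is at most $K\|\eta\|/\sqrt m$ at both $x$ and $x'$ for all $\eta$, then $\|F(x)-F(x')\|\ge\sqrt m\|x-x'\|/K$. Our general theorem says that for well-conditioned Lipschitz operators, this kind of separation is also enough for an efficient estimator.

\begin{thm}\label{thm:gen}
Let $\Phi$ satisfy the PSC with parameters $(\kappa,\delta,\tau)$. Put
\[
K=(d/\kappa)^C\exp\big(C/(\kappa d)^2\big),\qquad N=\min(m,\tau,n_1,\dots,n_d),
\]
and suppose $N\ge Kk$. For a suitable $\eps\ge1/K$ depending only on $d$ and $\kappa$, the output $x$ of Algorithm~\ref{alg:main} has the following properties.
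\begin{enumerate}
\item[(a)] For each fixed $x_0$ with $0<\|x_0\|\le1$, with probability at least $1-Te^{-N/K}$,
\begin{equation}\label{eq:main}
\|x-x_0\|\le2^{1-T}+K\big(\delta+\|\eta\|/\sqrt m\big).
\end{equation}
\item[(b)] If $\eta\sim\mathcal N(0,\sigma^2I_m)$ is independent of the weights, then $\|\eta\|$ in \eqref{eq:main} can be replaced by $\sigma\sqrt{k+\log T}$. The failure probability increases by at most $2e^{-k}$.
\item[(c)] Suppose $N\ge Kk(T+\log\bar n)$. With probability at least $1-e^{-N/K}$ the weights are such that, for every $\|x_0\|\le1$ and every $\eta$, the bound \eqref{eq:main} with $2^{2-T}$ in place of $2^{1-T}$ holds with probability at least $1-e^{-N/K}$ over the algorithm's samples.
\end{enumerate}
\end{thm}

Part (b) gives the rate $\sigma\sqrt{k/m}$ of linear regression with $k$ parameters, up to $K$ and $\log T$. For positively homogeneous operators, two moments are enough to verify the PSC with a small $\delta$. This class contains all compositions of linear maps, ReLUs and moduli. An example is an arbitrary bias-free convolutional decoder followed by diffraction.

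\begin{cor}\label{cor:hom}
Let $\Phi$ be $1$-Lipschitz and positively homogeneous, with $\Var\Psi(\xi)\ge\kappa^2m$ and $\E\|\Psi(\xi)\|^2\le m/\kappa^2$. Let $K$ have the form given in Theorem~\ref{thm:gen}, and let $Kk\le\tau\le\min(m,n_1,\dots,n_d)$. For each fixed $x_0$ with $0<\|x_0\|\le1$, with probability at least $1-Te^{-\tau/K}$, the output of Algorithm~\ref{alg:main} satisfies
\[
\|x-x_0\|\le2^{1-T}+K\big(\sqrt\tau+\|\eta\|\big)/\sqrt m .
\]
\end{cor}

These results have limits. The layers in \eqref{eq:model} are random and, unlike in \cite{HLV18}, are assumed independent. The factor $K$ is polynomial in $d$ for fixed $\kappa$, but is polynomial in $1/\kappa$ only when $d$ is roughly $1/\kappa$ or larger. We have not optimized the exponents, we report no experiments, and we make no claim about plain gradient descent.

\subsection{Proof sketch for Theorems \ref{thm:pr} and \ref{thm:gen}}

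Let $x$ make an angle of at most $\pi/2$ with $x_0$, and let $x_0^\perp$ be the component of $x_0$ orthogonal to $x$.
\begin{itemize}
\item The hidden layers shrink the angle between the two inputs to $O(1/d)$. Even so, $\Lambda_x^\top h(x_0)\approx\zeta x_0^\perp$ with $\zeta\ge d^{-C}$ (Lemma~\ref{lem:hidden}).
\item By the PSC, $\Psi$ has large variance at every scale above $\delta$. Since $\Psi$ is Lipschitz, much of this variance lies in low Hermite degrees. A random shift of the center moves part of it to degree one. Hence $J=\nabla\Psi_s(g)$ has $\|J\|_F^2$ of order $m$ (Lemma~\ref{lem:rank}).
\item By Stein's identity and concentration, $w\approx\|J\|_F^2\Lambda_x^\top h(x_0)$ for the right $(a,s)$ (Lemma~\ref{lem:stein}). So $\spn\{x,w\}$ passes close to $x_0$, and comparing residuals halves the error bound.
\item Admissible matrices satisfy the PSC with $\delta=0$ (Proposition~\ref{prop:psc}). For Fourier matrices, $F$ is also nearly affine on small balls (Proposition~\ref{prop:local}), which makes the final stage a contraction.
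\end{itemize}
Complete proofs are in the Appendix.

\section{Appendix}

We use the following standard facts; see \cite{Ver18} and \cite[Chapter 11]{OD14}.
\begin{itemize}
\item[(F1)] If $X\ge0$ is an $L$-Lipschitz function of a standard Gaussian vector, then $X$ is within $t$ of both $\E X$ and $(\E X^2)^{1/2}$, except with probability $Ce^{-ct^2/L^2}$.
\item[(F2)] Let $f:\R^n\to\R^m$ be Lipschitz, with degree $j$ Hermite component $f_j$, and put $c_j=\E\|f_j(\xi)\|^2$. Then $\E\nabla f=\E[f\xi^\top]$, $\|\E\nabla f\|_F^2=c_1$, and $\E\|\nabla f_j\|_F^2=jc_j$. For independent $\xi,\xi_1$, the map $\xi_1\mapsto\E_\xi f(\rho\xi_1+\sqrt{1-\rho^2}\,\xi)$ has components $\rho^jf_j$; this holds for any square integrable $f$. If $f$ is $1$-Lipschitz, then
\[
\Var f=\sum_{j\ge1}c_j\le\sum_{j\geq1}jc_j=\E\|\nabla f\|_F^2\le m .
\]
\item[(F3)] Let $(Y_j,Y_j')$, $j\le p$, be i.i.d.\ pairs with sub-Gaussian norms $O(\alpha/\sqrt p)$ and $O(\alpha'/\sqrt p)$. For $\eps\le1$, the sum $\sum_jY_jY_j'$ is within $\eps\alpha\alpha'$ of its mean, except with probability $2e^{-c\eps^2p}$.
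\item[(F4)] The unit sphere of $\R^k$ has a $\frac12$-net $\mathcal S$ with at most $5^k$ points, and $\|M\|\le2\max_{z\in\mathcal S}\|Mz\|$ for every linear map $M$ on $\R^k$.
\end{itemize}

\subsection{Full Proof of Theorem \ref{thm:gen}}

The proof rests on three lemmas, which are proved in Sections~\ref{sec:lin} and~\ref{sec:hidden}.

\begin{lem}[Hidden layers]\label{lem:hidden}
Fix nonzero $x,x_0\in\R^k$ and $0<\eps\le cd^{-3}$, and suppose $n_1,\dots,n_{d-1}\geq N$. Except with probability $Cd\,5^ke^{-c\eps^2N}$, the following hold.
\begin{enumerate}
\item[(i)] Both $\|h(x)\|/\|x\|$ and $\|h(x_0)\|/\|x_0\|$ lie in $[\frac12,2]$, and
\[
d^{-C}\|x-x_0\|\le\|h(x)-h(x_0)\|\le2\|x-x_0\| .
\]
\item[(ii)] If $\ip x{x_0}\ge0$, then $\tan\angle(h(x),h(x_0))\le1/(c_0d)$ for a universal $c_0>0$.
\item[(iii)] If $\ip x{x_0}\ge0$, then $\|\Lambda_x\|\le4$, and for some $\zeta\ge d^{-C}$,
\[
\Lambda_x^\top h(x_0)=\zeta x_0^\perp+O(d\eps\|x_0^\perp\|),\qquad\text{where } x_0^\perp=P_0x_0 .
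\]
\end{enumerate}
\end{lem}

\begin{lem}[Stability gives a large smoothed Jacobian]\label{lem:rank}
Assume the PSC. Let $a,s,R>0$ satisfy $s\ge2\delta$, $Rs\le a$ and $a^2+s^2\le20^2$. Put
\[
\lambda=\frac{\kappa^2}{20}\exp\Big(-\frac5{\kappa^2R^2}\Big).
\]
If $g\sim\mathcal N(0,a^2I_n)$, then $\|\nabla\Psi_s(g)\|_F^2\ge\lambda m$, except with probability $2e^{-\tau}+Ce^{-c\lambda m/R^2}$.
\end{lem}

\begin{lem}[One linearized step]\label{lem:stein}
Fix orthonormal $\hat u,v\in\R^{n_{d-1}}$, numbers $a,s>0$, and a matrix $\Lambda\in\R^{n_{d-1}\times k}$ with $\|\Lambda\|\le4$ and $\Lambda^\top\hat u=0$. Put
\[
u=a\hat u+sv,\qquad g=aW\hat u,\qquad J=\nabla\Psi_s(g),\qquad B=JW\Lambda .
\]
Let $\eps\le1$, $m,n\ge N$ and $\eps^2N\ge Ck$. Except with probability $Ce^{-c\eps^2N}$, we have $\|W\Lambda\|\le C\sqrt n$, $\|B\|\le C\sqrt m$, $\|\Psi(Wu)-\Psi_s(g)\|\le2s\sqrt m$, and
\[
B^\top\big(\Psi(Wu)-\Psi_s(g)\big)=\|J\|_F^2\,\Lambda^\top u+O(\eps sm).
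\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $R=c_0d$ and let $\lambda$ be as in Lemma~\ref{lem:rank}. Set $K_0=d^{C}/(\kappa^2\lambda)$ with $C$ sufficiently large, and $\eps=1/(4K_0)$. The constants in the estimates below do not depend on $\eps$, so this choice is not circular.

\textbf{A good event for the weights.} Define the deterministic sets $X_1=\{x_1\}$ and $X_{t+1}=\mathcal L_t\cap\Ball(x_0,3r_t)$. The lattice cells centered at points of $X_{t+1}$ lie in $\Ball(x_0,4r_t)$, so comparing volumes gives $|X_{t+1}|\le(C/\eps)^k$. For each $t\le T$, with $r=r_t$ and $\gamma=\eps r/\sqrt n$, we impose two families of events.

First, for each $y\in X_{t+1}$, we require Lemma~\ref{lem:hidden}(i) for $(y,x_0)$ and \eqref{eq:psc} for $(h(y),h(x_0))$. The latter two vectors are independent of $W$, have nonnegative entries, and have norm at most $14$, so the PSC applies. Thus
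\begin{equation}\label{eq:resid}
\kappa\big(d^{-C}\|y-x_0\|-\delta\big)\le\frac{\|F(y)-F(x_0)\|}{\sqrt m}\le\kappa^{-1}\big(2\|y-x_0\|+\delta\big).
\end{equation}

Second, for each point of $X_t\cap\Ball(x_0,r)$, let $x$ be that point or its negative, chosen so that $\ip x{x_0}\ge0$. Then $\|x_0^\perp\|\le\|x-x_0\|\le r$. We require all of Lemma~\ref{lem:hidden} for $(x,x_0)$. Write
\[
h(x_0)=a_*\hat u+s_*v,\qquad\hat u=\widehat{h(x)},\quad v\perp\hat u,\quad\|v\|=1,\quad s_*\ge0 .
\]
By that lemma, $|a_*-\|h(x)\||\le2r$, $s_*\le2r$ and $Rs_*\le a_*$. If $s_*\ge2\delta+\gamma$, round $a_*$ up and $s_*$ down to the grids of line 4, obtaining $a$ and $s$. These satisfy the hypotheses of Lemma~\ref{lem:rank}. The quantities $a,s,\hat u,v,\Lambda_x$ depend only on the hidden layers. In this case we require the conclusions of Lemmas~\ref{lem:rank} and~\ref{lem:stein}, with $\Lambda=\Lambda_x$, and also
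\begin{equation}\label{eq:disc}
\|W(u-h(x_0))\|\le2\sqrt n\,\|u-h(x_0)\|\le3\eps r .
\end{equation}

By a union bound, all these events hold except with probability $Td(C/\eps)^ke^{-c\eps^2N}$. If $K\ge C\eps^{-3}$ and $N\ge Kk$, this is at most $\frac12Te^{-N/K}$. Such a $K$ has the form stated in the theorem. In each round we will use \eqref{eq:mc} for at most one triple $(x,a,s)$, determined before that round's samples are drawn. This adds at most $Te^{-m}$ to the failure probability.

\textbf{The noise level.} Let $\mathcal E$ consist of the normalizations of all the vectors $F(y)-F(x_0)$ and $Bz$, $z\in\mathcal S$, arising above. It has at most $T(C/\eps)^k$ elements and depends only on the weights and $x_0$. Put
\[
\nu=\frac{\|\eta\|}{\sqrt m}+\max_{e\in\mathcal E}|\ip\eta e|\le2\|\eta\|,\qquad E_0=\delta+\frac\nu{\sqrt m}.
\]
By (F4), $\|B^\top\eta\|\le C\sqrt m\,\nu$ for each matrix $B$ above.

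\textbf{One of the planes is close to $x_0$.} Suppose that $x_t\in X_t$ and $\|x_t-x_0\|\le r=r_t$, and let $x=\pm x_t$ be as above. We claim that one of the subspaces $\Pi$ examined in round $t$ satisfies
\begin{equation}\label{eq:plane}
\dist(x_0,\Pi)\le d^C\lambda^{-1}(\eps r+E_0).
\end{equation}
If $s_*<2\delta+\gamma$, then Lemma~\ref{lem:hidden}(iii) and the identity $\Lambda_x^\top h(x_0)=s_*\Lambda_x^\top v$ give $\zeta\|x_0^\perp\|\le4s_*+Cd\eps r$. Every examined subspace contains $x$, so \eqref{eq:plane} follows.

Otherwise, consider the vector $w$ computed for the triple $(x,a,s)$. By \eqref{eq:disc}, $b=\Psi(Wu)+\eta+O(\eps r)$. In particular $\|b-\tilde p\|\le C\sqrt m\,(r+\nu)$. By \eqref{eq:mc},
\[
w-B^\top(b-\Psi_s(g))=(W\Lambda_x)^\top(\tilde J-J)^\top(b-\tilde p)+B^\top(\Psi_s(g)-\tilde p)=O\big(\eps\sqrt m\,(r+\nu)\big).
\]
Lemma~\ref{lem:stein} now gives
\[
w=\|J\|_F^2\,\Lambda_x^\top u+O(\eps rm+\sqrt m\,\nu).
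\]
We have $\Lambda_x^\top u=\zeta x_0^\perp+O(d\eps r)$ by Lemma~\ref{lem:hidden}(iii), and $\|J\|_F^2\ge\lambda m$ by Lemma~\ref{lem:rank}. Therefore
\[
\Big\|\frac w{\zeta\|J\|_F^2}-x_0^\perp\Big\|\le d^C\lambda^{-1}\Big(\eps r+\frac\nu{\sqrt m}\Big),
\]
which proves \eqref{eq:plane} for $\Pi=\spn\{x,w\}$.

\textbf{The selected point is close to $x_0$.} Since $x_t\in\Pi$, the projection of $x_0$ onto $\Pi$ lies in $\Ball(x_t,r)$. Hence some $y\in\mathcal C$ has $\|y-x_0\|\le\dist(x_0,\Pi)+2\eps r$. Also $\mathcal C\subset X_{t+1}$. Put $\Delta=\|F(y)-F(x_0)\|$ and $\Delta'=\|F(x_{t+1})-F(x_0)\|$. Expanding $\|F(x_{t+1})-b\|^2\le\|F(y)-b\|^2$ gives
\[
\Delta'^2-2\nu\Delta'\le\Delta^2+2\nu\Delta,\qquad\text{so}\qquad\Delta'\le\Delta+2\nu .
\]
Combining this with \eqref{eq:resid} and \eqref{eq:plane}, we obtain
\begin{equation}\label{eq:contract}
\|x_{t+1}-x_0\|\le K_0(\eps r_t+E_0)=\tfrac14r_t+K_0E_0 .
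\end{equation}

\textbf{Proof of (a).} Initially $\|x_1-x_0\|\le2=r_1$. As long as $r_t\ge4K_0E_0$, inequality \eqref{eq:contract} gives $\|x_{t+1}-x_0\|\le r_{t+1}$. If $t$ is the first round with $r_t<4K_0E_0$, then the error at that time is at most $r_t$. Each round $j\ge t$ moves the iterate by at most $2r_j$, so the error never afterwards exceeds $5r_t$. In all cases
\[
\|x_{T+1}-x_0\|\le2^{1-T}+20K_0E_0 .
\]
Since $\nu\le2\|\eta\|$, this proves (a). Note that the good event for the weights does not involve $\eta$.

\textbf{Proof of (b).} Condition on the weights. The Gaussian tail bound and a union bound over $\mathcal E$ give $\nu\le C\sigma\sqrt{k\log(C/\eps)+\log T}$, except with probability $2e^{-k}$.

\textbf{Proof of (c).} Let $K'$ be the constant obtained in (a). Except with probability $de^{-\bar n}$, we have $\|W_i\|\le\bar n$ for all $i$, so $F$ is $\bar n^d$-Lipschitz. Take a net of nonzero points of the unit ball with mesh $2^{-T}/(K'\bar n^d)$ and at most $(CK'2^T\bar n^d)^k$ points. With $K$ a sufficiently large fixed power of $K'$, the hypothesis on $N$ allows a union bound of the good events over this net. Given $x_0$, let $x_0'$ be the nearest net point. Then $b=F(x_0')+\eta'$ with $\|\eta'\|\le\|\eta\|+2^{-T}/K'$. Applying the argument for (a) to $x_0'$ and $\eta'$ proves (c).
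\end{proof}

\subsection{From stability to a linearization}\label{sec:lin}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Write $g=g'+Rs\xi_1$, where $g'\sim\mathcal N(0,(a^2-R^2s^2)I_n)$ is independent of $\xi_1$. Put $S=s\sqrt{1+R^2}$. For fixed $g'$, define the $1$-Lipschitz map
\[
f(\xi)=S^{-1}\Psi(g'+S\xi).
\]
For independent $\xi,\xi'$, the pair $(g'+S\xi,\,g'+S\xi')$ has the law of $(Wu,Wu')$ with
\[
\|u\|^2=\|u'\|^2=a^2+s^2,\qquad\ip u{u'}=a^2-R^2s^2\ge0,\qquad\|u-u'\|=\sqrt2S .
\]
Since $\delta\le S/2$, the PSC gives $\|f(\xi)-f(\xi')\|\ge0.9\kappa\sqrt m$ with probability at least $1-e^{-\tau}$. By Markov's inequality, for $g'$ outside a set of probability $2e^{-\tau}$, this event has conditional probability at least $\frac12$. Fix such a $g'$. Then
\[
V:=\Var f=\tfrac12\E\|f(\xi)-f(\xi')\|^2\ge\kappa^2m/5 .
\]

Let $\rho=R/\sqrt{1+R^2}$, so that $\rho^2\ge e^{-1/R^2}$. We have
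\[
\nabla\Psi_s(g)=\E_\xi\nabla f\big(\rho\xi_1+\sqrt{1-\rho^2}\,\xi\big).
\]
The entries of $\nabla f_j$ have Hermite degree $j-1$. By (F2), and by Jensen's inequality with weights $c_j/V$,
\[
\E_{\xi_1}\|\nabla\Psi_s(g)\|_F^2=\sum_{j\ge1}jc_j\rho^{2j-2}\ge\sum_{j\ge1}c_je^{-j/R^2}\ge V\exp\Big(-\frac{\sum_jjc_j}{VR^2}\Big)\ge V\exp\Big(-\frac m{VR^2}\Big)\ge4\lambda m .
\]

It remains to prove concentration. Applying (F2) to $\xi\mapsto\Psi(g+s\xi)-\Psi(\tilde g+s\xi)$ gives
\[
s^2\|\nabla\Psi_s(g)-\nabla\Psi_s(\tilde g)\|_F^2\le\E\|\Psi(g+s\xi)-\Psi(\tilde g+s\xi)\|^2\le\|g-\tilde g\|^2 .
\]
So $\|\nabla\Psi_s(g)\|_F$ is an $R$-Lipschitz function of $\xi_1$, however small $s$ is. Now apply (F1) with $t=\sqrt{\lambda m}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
Condition on $g$. The restriction of $W$ to $\hat u^\perp$ is still standard Gaussian, while $J$ is fixed with $\|J\|\le1$ and $\|J\|_F^2\le m$. For fixed $z$, the vector $W\Lambda z$ is $\mathcal N(0,\|\Lambda z\|^2I_n)$. The bounds on $\|W\Lambda\|$ and $\|B\|$ therefore follow from (F1) and (F4).

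Put $\xi=Wv$ and $y=s^{-1}(\Psi(g+s\xi)-\Psi_s(g))$. As a function of $\xi$, the vector $y$ is centered and $1$-Lipschitz. By (F2), $\E\|y\|^2\le m$ and $\E[y\xi^\top]=J$. In particular $\|y\|\le2\sqrt m$ with the required probability, and $\E\ip{J\xi}y=\|J\|_F^2$. With $\Lambda'=(I-vv^\top)\Lambda$,
\begin{equation}\label{eq:split}
B^\top y=\ip{J\xi}y\,\Lambda^\top v+(W\Lambda')^\top J^\top y .
\end{equation}

Each of $\|J\xi+y\|$ and $\|J\xi-y\|$ is $2$-Lipschitz in $\xi$ and has second moment at most $4m$. By (F1), their squares are within $5\eps m$ of their means, except with probability $Ce^{-c\eps^2m}$. Polarization gives $\ip{J\xi}y=\|J\|_F^2+O(\eps m)$.

The range of $\Lambda'$ is orthogonal to $\hat u$ and $v$, so $W\Lambda'$ is independent of $(g,\xi)$. Given $(g,\xi)$ with $\|y\|\le2\sqrt m$, the last term of \eqref{eq:split} is a centered Gaussian vector in $\R^k$ with covariance at most $64mI_k$. Its norm is at most $C\sqrt m(\sqrt k+\eps\sqrt m)\le C\eps m$, except with probability $Ce^{-c\eps^2m}$. Multiplying \eqref{eq:split} by $s$ and using $\Lambda^\top u=s\Lambda^\top v$ completes the proof.
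\end{proof}

\subsection{Propagation through the hidden layers}\label{sec:hidden}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
\textbf{One layer.} Let $U$ have $p$ rows and i.i.d.\ $\mathcal N(0,2/p)$ entries. For nonzero $u,u'$ at angle $\theta$, put $u_+=\relu(Uu)$, $u'_+=\relu(Uu')$, $D=\diag(Uu>0)$, and
\[
\chi(\theta)=\frac{\sin\theta-\theta\cos\theta}\pi=\frac1\pi\int_0^\theta t\sin t\,dt .
\]
The kernel formula of \cite{CS09} reads
\begin{equation}\label{eq:kernel}
\E\ip{u_+}{u'_+}=\|u\|\|u'\|(\cos\theta+\chi(\theta)).
\end{equation}
Hence $\E\|u_+-u'_+\|^2=\|u-u'\|^2-2\chi(\theta)\|u\|\|u'\|$. We have $\pi\chi(\theta)\le\min(\theta,\pi/2)(1-\cos\theta)$. This is immediate for $\theta\le\pi/2$. For larger $\theta$ it holds because $\int_0^\theta(t-\pi/2)\sin t\,dt$ increases on $[\pi/2,\pi]$ and vanishes at $\pi$. Since $\|u-u'\|^2\ge2(1-\cos\theta)\|u\|\|u'\|$, we get
\begin{equation}\label{eq:dist}
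\Big(1-\frac{\min(\theta,\pi/2)}\pi\Big)\|u-u'\|^2\le\E\|u_+-u'_+\|^2\le\|u-u'\|^2 .
\end{equation}
The symmetry $U\mapsto-U$ gives $\E\|DUz\|^2=\|z\|^2$ for every $z$. If $z\perp u$, Gaussian integration by parts in the direction $z$, along which $D$ is constant, gives
\begin{equation}\label{eq:ibp}
\E\ip{DUz}{u_+}=0,\qquad\E\ip{DUz}{u'_+}=(1-\theta/\pi)\ip z{u'} .
\end{equation}
The entries of $u_+$, $u_+-u'_+$ and $DUz$ are dominated in absolute value by those of $Uu$, $U(u-u')$ and $Uz$. So (F3) applies to inner products of such vectors, with $\alpha,\alpha'$ the corresponding norms $\|u\|$, $\|u-u'\|$, $\|z\|$. Below we use it a bounded number of times for each layer and each $z\in\mathcal S$, conditionally on the earlier layers. This accounts for the failure probability.

\textbf{Angles and distances.} Write $u_i=h_i(x)$, $u_i'=h_i(x_0)$, $\theta_i=\angle(u_i,u'_i)$ and $p_i=1-\cos\theta_i$. Each layer changes the squared norms by a factor in $[1-\eps,1+\eps]$, which gives the first claim in (i). For $i\ge1$ the vectors are nonnegative, so $p_i\le1$. For $\theta\le\pi/2$, the bound $\sin t\ge2t/\pi$ gives
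\[
\chi(\theta)\ge\frac{2\theta^3}{3\pi^2}\ge\frac16(1-\cos\theta)^{3/2}.
\]
By \eqref{eq:kernel}, whenever $p_i\le1$,
\begin{equation}\label{eq:angle}
p_{i+1}\le p_i-\tfrac16p_i^{3/2}+C\eps .
\end{equation}
Let $q_i=24^2/(i+23)^2$. Then $q_1=1$, and
\[
q_{i+1}-\big(q_i-\tfrac16q_i^{3/2}\big)\ge\frac{2\cdot24^2}{(i+23)^3}\ge C\eps\qquad(i\le d).
\]
The map $p\mapsto p-p^{3/2}/6$ is increasing on $[0,1]$, so induction gives $p_i\le q_i$. Thus $\theta_i\le C/(i+1)$, and
\begin{equation}\label{eq:prod}
\prod_{i=0}^{d-2}\Big(1-\frac{\min(\theta_i,\pi/2)}\pi-\eps\Big)\ge d^{-C}.
\end{equation}
Together with \eqref{eq:dist} and (F3), this proves (i). If $\theta_0\le\pi/2$, then \eqref{eq:angle} also applies at $i=0$, so $p_{d-1}\le\frac56+C\eps\le0.9$. With $\theta_{d-1}\le C/d$, this proves (ii).

\textbf{Tangent vectors.} Assume $\theta_0\le\pi/2$. Fix $z\in\mathcal S$ and define $z_0=P_0z$, $y_i=D_iW_iz_{i-1}$ and $z_i=P_iy_i$, so that $z_{d-1}=\Lambda_xz$. We have $\|z_i\|\le\|y_i\|\le(1+\eps)\|z_{i-1}\|\le2$. By (F4), $\|\Lambda_x\|\le4$.

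Let $s_i=\|P_iu'_i\|$, so that $s_0=\|x_0^\perp\|$. Write $u'_{i-1}=\alpha u_{i-1}+P_{i-1}u'_{i-1}$. Here $\alpha\ge0$, and therefore
\[
\Delta_i:=u_i'-\alpha u_i=\relu(W_iu'_{i-1})-\relu(W_i\,\alpha u_{i-1}).
\]
By \eqref{eq:dist} and (F3), $s_i\le\|\Delta_i\|\le(1+\eps)s_{i-1}\le2s_0$. By \eqref{eq:ibp} and (F3),
\[
\ip{y_i}{\Delta_i}=(1-\theta_{i-1}/\pi)\ip{z_{i-1}}{u'_{i-1}}+O(\eps s_0),\qquad\ip{y_i}{\hat u_i}=O(\eps).
\]
Since $P_iu'_i=P_i\Delta_i$,
\[
\ip{z_i}{u'_i}=\ip{y_i}{\Delta_i}-\ip{y_i}{\hat u_i}\ip{\hat u_i}{\Delta_i}=(1-\theta_{i-1}/\pi)\ip{z_{i-1}}{u'_{i-1}}+O(\eps s_0).
\]
Iterating gives $\ip{\Lambda_xz}{h(x_0)}=\zeta\ip z{x_0^\perp}+O(d\eps s_0)$, where $\zeta=\prod_{i=0}^{d-2}(1-\theta_i/\pi)$. This number does not depend on $z$, and it is at least $d^{-C}$ by \eqref{eq:prod}. Now (F4) proves (iii).
\end{proof}

\subsection{Admissible matrices satisfy the PSC}

We first treat pairs that are far apart. For these, homogeneity and two moments suffice.

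\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Let $u,u'$ have norms $a,a'$ and inner product $aa'\rho$, with $\rho\in[0,1]$. Let $c_j$ be the Hermite weights of $\Psi$. By homogeneity and (F2),
\[
\E\|\Psi(Wu)-\Psi(Wu')\|^2=(a-a')^2\,\E\|\Psi(\xi)\|^2+2aa'\sum_{j\ge1}c_j(1-\rho^j).
\]
Now $1-\rho\le1-\rho^j\le j(1-\rho)$ and $\|u-u'\|^2=(a-a')^2+2aa'(1-\rho)$. Hence
\begin{equation}\label{eq:hom}
\Var\Psi(\xi)\,\|u-u'\|^2\le\E\|\Psi(Wu)-\Psi(Wu')\|^2\le\max\big(m,\E\|\Psi(\xi)\|^2\big)\|u-u'\|^2 .
\end{equation}
The quantity $\|\Psi(Wu)-\Psi(Wu')\|$ is an $(a+a')$-Lipschitz function of $W$. By (F1), the PSC holds with parameters $(\kappa,C\kappa^{-1}\sqrt{\tau/m},\tau)$. Apply Theorem~\ref{thm:gen}(a) and enlarge $K$.
\end{proof}

\begin{prop}\label{prop:psc}
If $A$ is $\mu$-admissible and $m\ge C_\mu$, then $\Phi(y)=|Ay|$ satisfies the PSC with parameters $(c_\mu,0,c_\mu m)$.
\end{prop}

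\begin{proof}
In this proof constants may depend on $\mu$, and an event is called likely if it fails with probability at most $Ce^{-cm}$. The map $\Phi$ is $1$-Lipschitz and positively homogeneous.

\textbf{Upper bound.} The vector $y=\relu(Wu)-\relu(Wu')$ has i.i.d.\ entries with sub-Gaussian norm $O(\|u-u'\|)$. Thus $\|A\,\E y\|\le C\|u-u'\|\|A\mathbf 1\|$. For each unit $z\in\C^m$, the variable $\re\ip z{A(y-\E y)}$ has sub-Gaussian norm $O(\|u-u'\|)$, because $\|A\|\le1$. A union bound over a $\frac12$-net with $5^{2m}$ points shows that
\begin{equation}\label{eq:upper}
\|\Psi(Wu)-\Psi(Wu')\|\le\|Ay\|\le C\sqrt m\,\|u-u'\|
\end{equation}
is likely.

\textbf{Variance at small scales.} Let $g$ be standard Gaussian. We show that for some constant $s_1\in(0,1]$ the following event is likely:
\begin{equation}\label{eq:var}
\Var_\xi\Psi(g+s\xi)\ge cs^2m\qquad\text{for all }0\le s\le s_1 .
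\end{equation}
Let $S=\{j:g_j>1\}$. For a real row of $A$, let $\sigma_i^2=\sum_{j\in S}A_{ij}^2$. For any other row, let $\sigma_i^2$ be the least eigenvalue of $\sum_{j\in S}v_{ij}v_{ij}^\top$, where $v_{ij}=(\re A_{ij},\im A_{ij})^\top$. This matrix has trace at most $1$, so $\sigma_i^2$ is at least its determinant. By the Cauchy--Binet formula, the expected determinant is
\[
\mathbb P(g_1>1)^2\,\det\sum_{j=1}^nv_{ij}v_{ij}^\top=\mathbb P(g_1>1)^2\,\mu_i/4 .
\]
So $\E\sum_i\sigma_i^2\ge cm$. Adding $j$ to $S$ or removing it changes $\sum_i\sigma_i^2$ by at most $\|Ae_j\|^2$, and $\sum_j\|Ae_j\|^4\le\|A\|_F^2\le m$. By the bounded differences inequality, $\sum_i\sigma_i^2\ge cm$ is likely. Fix such a $g$.

If $X$ is standard Gaussian in $\R$ or $\R^2$, then $\Var\|z+X\|$ is positive, continuous in $z$, and tends to $1$ as $\|z\|\to\infty$. It is therefore bounded below. Splitting off an independent Gaussian summand, we deduce that $\Var\|z+X\|\ge c\sigma^2$ whenever $X$ is Gaussian with covariance at least $\sigma^2I$.

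Now condition also on $(\xi_j)_{j\notin S}$. Since $\relu(t)=t+\relu(-t)$,
\[
\big(A\relu(g+s\xi)\big)_i=z_i+s\sum_{j\in S}A_{ij}\xi_j+\sum_{j\in S}A_{ij}(Y_j-\E Y_j),\qquad Y_j=\relu(-g_j-s\xi_j).
\]
Here $z_i$ is fixed, and is real if the row is real. For $j\in S$ we have $Y_j\le s^2\xi_j^2$, so the last sum has second moment at most $3s^4$. The modulus of the left side thus has conditional variance at least $cs^2\sigma_i^2-3s^4$. Summing over $i$ and using the law of total variance proves \eqref{eq:var}.

Since $g+s_1\xi$ is distributed as $\sqrt{1+s_1^2}\,g$, homogeneity and \eqref{eq:var} give $\Var\Psi(g)\ge cm$. By (F1), $\|\Psi(g)\|\ge c\sqrt m$ is likely as well.

\textbf{Lower bound.} Suppose first that $\|u-u'\|\ge\frac{s_1}4\max(\|u\|,\|u'\|)$. The left inequality in \eqref{eq:hom} holds for any homogeneous Lipschitz $\Psi$. With (F1), it shows that $\|\Psi(Wu)-\Psi(Wu')\|\ge c\sqrt m\|u-u'\|$ is likely.

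Otherwise, after rescaling both vectors, we can write $u'=\hat u+sv$ with $v\perp u$ a unit vector and $0\le s\le s_1$. Put $g=W\hat u$, $\xi=Wv$, and
\[
\Delta=\|\Psi(Wu')-\Psi(Wu)\|=\big\|\Psi(g+s\xi)-\|u\|\Psi(g)\big\| .
\]
This is $s$-Lipschitz in $\xi$, and $\E_\xi\Delta^2\ge cs^2m$ on the event \eqref{eq:var}. So $\Delta\ge cs\sqrt m$ is likely. By \eqref{eq:upper} and the lower bound on $\|\Psi(g)\|$, it is also likely that
\[
\Delta\ge c\sqrt m\,\big|1-\|u\|\big|-Cs\sqrt m .
\]
Together these give $\Delta\ge c\sqrt m\,(s+|1-\|u\||)\ge c\sqrt m\,\|u-u'\|$.
\end{proof}

Theorem~\ref{thm:pr}(a) follows from Proposition~\ref{prop:psc} and Theorem~\ref{thm:gen}(a).

\subsection{Exact recovery of all signals from Fourier magnitudes}

\begin{prop}\label{prop:local}
Let $A$ be a partial Fourier matrix and suppose $N=\min(m,n_1,\dots,n_d)\ge d^Ck$. Fix $\bar x\ne0$, and let $M=M_{\bar x}$ and $\varrho$ be as in \eqref{eq:M}. With probability at least $1-e^{-N/d^C}$, all singular values of $M$ lie in $[\sqrt m/10,\,C\sqrt m]$, and
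\begin{equation}\label{eq:affine}
\|F(x)-F(x')-M(x-x')\|\le\frac{\sqrt m}{20}\|x-x'\|\qquad\text{for all }x,x'\in\Ball(\bar x,\varrho\|\bar x\|).
\end{equation}
\end{prop}

\begin{proof}
By homogeneity assume $\|\bar x\|=1$. Let $\beta>0$ be a small universal constant, to be fixed at the end; the constants $c,C$ in the estimates do not depend on it. In this proof, $\eps=\beta/d$ and $q=\lfloor\eps^3N\rfloor$.

Let $U_i$ be $W_i$ rescaled to have entries of variance $1$. Put $u_i=\widehat{h_{i-1}(\bar x)}$, $g_i=U_iu_i$ and $D_i=\diag(g_i>0)$. If $y$ is determined by the earlier layers and $y^\perp$ is its component orthogonal to $u_i$, then
\begin{equation}\label{eq:decomp}
U_iy=\ip y{u_i}g_i+\|y^\perp\|\xi,\qquad\xi\text{ independent of }g_i\text{ and the earlier layers}.
\end{equation}
By (F3) and the usual bound on Gaussian matrices, we may assume that $\|h_i(\bar x)\|\in[\frac12,2]$ for $i<d$ and $\|W_i\|\le\bar n$ for all $i$.

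\textbf{The spectrum at $\bar x$.} Let $Z=A\relu(g_d)$, whose phases are $\phi$. Put $J=\re(\diag(\bar\phi)A)D_d$ and $I=\{i:|Z_i|\le\beta\}$. We claim that, except with probability $Ce^{-c\beta^4m}$,
\begin{equation}\label{eq:spec}
\sqrt m/2\le\|Z\|\le\sqrt m,\qquad\|J\|_F^2\ge m/8,\qquad|I|\le C\beta m .
\end{equation}
Since $A\mathbf 1=0$, we have $\E\|Z\|^2=(\frac12-\frac1{2\pi})m$, and the first claim follows from (F1).

For the second, let $Q$ be the set of positive coordinates of $g_d$. Row $i$ of $J$ has squared norm
\[
\frac12\Big(\frac{|Q|}n+\re\Big(\bar\phi_i^2\sum_{j\in Q}A_{ij}^2\Big)\Big).
\]
For a real row, the second term is nonnegative. For any other row, $\sum_{j=1}^nA_{ij}^2=0$. By Hoeffding's inequality, except with probability $Cme^{-cn}$, we have $|Q|\ge3n/8$ and $|\sum_{j\in Q}A_{ij}^2|\le1/8$ for all nonreal rows. This gives the second claim.

For the third, $\re Z_i$ is a sum of independent centered variables with total variance at least $c$ and total third absolute moment at most $C/\sqrt n$. The Berry--Esseen theorem gives $\mathbb P(|Z_i|\le2\beta)\le C\beta$, since $n\ge\beta^{-2}$. The function $\sum_i\min(1,\relu(2-|Z_i|/\beta))$ is at least $|I|$, has mean at most $C\beta m$, and is $(\sqrt m/\beta)$-Lipschitz in $g_d$. Now (F1) completes the proof of \eqref{eq:spec}.

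\textbf{Few neurons can switch.} Let $S_i$ be the set of coordinates of $g_i$ with absolute value at most $1/(3\bar n)$. A union bound over sets of size $q+1$ gives $\mathbb P(|S_i|>q)\le3^{-q-1}$. Moving $\bar x$ by at most $\varrho$ changes each preactivation by at most $\bar n^{-3}$. The factor converting preactivations to $g_i$ is at most $2\sqrt{\bar n}$. So only neurons in the sets $S_i$ can change state on $\Ball(\bar x,\varrho)$.

For $\omega\in\{0,1\}^{d\times q}$, obtain $D_i^\omega$ from $D_i$ by switching the $j$th element of $S_i$, if it exists, whenever $\omega_{ij}=1$. Each $D_i^\omega$ is a function of $g_i$. When all $|S_i|\le q$, these matrices include every activation pattern on the ball. Put
\[
L=AD_dW_d\cdots D_1W_1,\qquad L^\omega=AD^\omega_dW_d\cdots D^\omega_1W_1 .
\]

\textbf{Switching has little effect.} Fix $\omega$ and a unit vector $z$. Let $z_i=D_iW_iz_{i-1}$ and $z_i^\omega=D_i^\omega W_iz^\omega_{i-1}$, both starting at $z$, and let $e_i=z_i^\omega-z_i$. Then
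\[
e_i=D_iW_ie_{i-1}+(D_i^\omega-D_i)W_iz^\omega_{i-1}.
\]
For a vector $y$ determined by the earlier layers, each of the following fails with probability at most $Ce^{-c\eps^2N}$:
\begin{align*}
\big|\|D_iW_iy\|-\|y\|\big|&\le\eps\|y\|&&(i<d),\\
\|(D_i^\omega-D_i)U_iy\|&\le\eps\sqrt N\,\|y\|&&(i\le d),\\
\|AD_dWy\|&\le3\sqrt m\,\|y\|&&(\text{given \eqref{eq:spec}}).
\end{align*}
The first follows from (F3). The other two follow from \eqref{eq:decomp} and (F1); for the second, note that at most $q$ coordinates survive and that $g_i$ is at most $1$ in absolute value on them.

For $i<d$ these bounds give $\|z_i\|\in[\frac12,2]$ and $\|e_i\|\le(1+3\eps)\|e_{i-1}\|+4\eps$. Hence $\|e_{d-1}\|\le C\beta$. It follows that $\|Ae_d\|\le C\beta\sqrt m$ and $\|Az_d\|\le6\sqrt m$. There are $2^{dq}\le e^{\beta\eps^2N}$ choices of $\omega$. For small $\beta$ we can take a union bound over $\omega$ and $z\in\mathcal S$, obtaining
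\[
\|L\|\le C\sqrt m,\qquad\max_\omega\|L^\omega-L\|\le C\beta\sqrt m .
\]
Divide the segment between $x,x'\in\Ball(\bar x,\varrho)$ into intervals on which the activation pattern is constant. Summing over the intervals gives
\begin{equation}\label{eq:lin}
\Delta:=AG(x)-AG(x')=L(x-x')+O\big(\beta\sqrt m\,\|x-x'\|\big).
\end{equation}

\textbf{Passing to magnitudes.} With $y=z_{d-1}$, equation \eqref{eq:decomp} gives
\begin{equation}\label{eq:LM}
Lz=\ip y{u_d}Z+\|y^\perp\|AD_d\xi,\qquad Mz=\ip y{u_d}|Z|+\|y^\perp\|J\xi .
\end{equation}
The set $I$ depends only on $g_d$. By \eqref{eq:spec}, (F1) and (F4), the rows of $L$ indexed by $I$ form a map of norm at most $C\sqrt{\beta m}$, except with probability $C5^ke^{-c\beta m}$. So \eqref{eq:lin} gives $\|\Delta_I\|\le C\sqrt{\beta m}\,\|x-x'\|$.

For $i\notin I$, the number $(AG(\bar x))_i$ has modulus at least $\beta/2$. On the ball, $(AG(x))_i$ stays within $C\varrho\sqrt m\le\beta^2$ of it. On that disc in $\C$, the gradient of the modulus is within $C\beta$ of $\phi_i$. Consequently
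\[
\big\|F(x)-F(x')-\re(\diag(\bar\phi)\Delta)\big\|\le C\beta\|\Delta\|+2\|\Delta_I\|\le C\sqrt{\beta m}\,\|x-x'\| .
\]
Since $M=\re(\diag(\bar\phi)L)$, this and \eqref{eq:lin} prove \eqref{eq:affine} once $\beta$ is small enough. Also $\|M\|\le\|L\|\le C\sqrt m$.

Finally, \eqref{eq:spec} and \eqref{eq:LM} give $\E_\xi\|Mz\|^2\ge m\|y\|^2/8\ge m/32$. By (F1), $\|Mz\|\ge\sqrt m/8$ except with conditional probability $Ce^{-cm}$. Apply this on a net of the sphere with small constant mesh and $C^k$ points, and use $\|M\|\le C\sqrt m$. The least singular value is then at least $\sqrt m/10$. With $\beta$ fixed and $N\ge d^Ck$, the failure probabilities sum to at most $e^{-N/d^C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pr}(b)]
Whatever its input, Algorithm~\ref{alg:main} run for $T_0$ rounds returns a point of $X=\mathcal L_{T_0}\cap\Ball(0,9)$. This set has at most $(C2^{T_0}/\eps)^k$ points, where $\eps\geq d^{-C}$ is again the parameter of the algorithm. Since $N\ge d^Ck\log\bar n$, we may assume that the conclusion of Proposition~\ref{prop:local} holds at every point of $X$. By Proposition~\ref{prop:psc}, we may also assume that Theorem~\ref{thm:gen}(c) holds for $T_0$ rounds, with $\delta=0$ and a constant $K'=d^C$.

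Every unit vector lies in $\Ball(\bar x,\varrho\|\bar x\|)$ for some $\bar x\in X$, and $F(\bar x)=M_{\bar x}\bar x$. By Proposition~\ref{prop:local} and homogeneity,
\begin{equation}\label{eq:norm}
\frac{\sqrt m}{20}\|x\|\le\|F(x)\|\le C\sqrt m\,\|x\|\qquad\text{for all }x\in\R^k .
\end{equation}
This settles the case $b=0$. The claimed bound is invariant under a common rescaling of $x_0$ and $\eta$, so assume $\|b\|=\sqrt m/40$.

If $\|\eta\|>\|b\|/2$, then \eqref{eq:norm} gives $\|x_0\|\le C\|\eta\|/\sqrt m$. The output has norm at most $10\le C\|\eta\|/\sqrt m$, and the claim follows.

Otherwise \eqref{eq:norm} gives $c\le\|x_0\|\le1$. Put $E_1=K'\|\eta\|/\sqrt m$. By Theorem~\ref{thm:gen}(c) and the choice of $T_0$, with the required probability the point $\bar x$ found in line 2 satisfies
\[
\|\bar x-x_0\|\le\tfrac14\varrho\|x_0\|+E_1 .
\]
If $E_1>\frac14\varrho\|x_0\|$, then every point of $\Ball(\bar x,\varrho\|\bar x\|)$ is within $8E_1$ of $x_0$, and the claim follows again. If not, $x_0$ belongs to that ball, so projection onto the ball does not increase the distance to $x_0$. For $x$ in the ball and $M=M_{\bar x}$, Proposition~\ref{prop:local} gives
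\[
\big\|x-M^\dagger(F(x)-b)-x_0\big\|=\big\|M^\dagger\big(F(x)-F(x_0)-M(x-x_0)-\eta\big)\big\|\le\frac12\|x-x_0\|+\frac{10\|\eta\|}{\sqrt m}.
\]
After $T$ iterations the error is at most $2^{-T}\|x_0\|+20\|\eta\|/\sqrt m$.
\end{proof}

\end{document}
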